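\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic equations of real forms]
{A short proof of existence and convergence for parabolic equations
of real forms on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

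\begin{abstract}
George and Guan introduced a class of fully nonlinear parabolic equations for
real $(p,p)$ forms on compact Hermitian manifolds, and stated a long time
existence and convergence theorem under a rank condition. We show that the
statement is false as printed, and give a short proof of a corrected version.
Examples show that none of the corrections can be omitted. In other respects
the hypotheses are weaker than the original ones. The proof reduces the rank
condition to the fact that one explicit vector lies in the admissible cone.

{\em Mathematical Subject Classification (MSC2020):}
35K10, 35K55, 53C55, 58J35.
\end{abstract}

\maketitle

\section{Introduction}
\label{I}

Since Yau's solution of the Calabi conjecture \cite{Yau}, most fully nonlinear
equations in complex geometry have prescribed a function of the eigenvalues of
a real $(1,1)$ form. Equations for $(n-1,n-1)$ forms appear in the work of
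Fu-Wang-Wu \cite{FWW}, Tosatti-Weinkove \cite{TW} and
Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW}. The parabolic approach goes back to
Cao \cite{Cao}, and was carried to Hermitian manifolds by Gill \cite{Gill} and
to general operators by Phong-T\^o \cite{PT}. Building on their work with Qiu
\cite{GGQ}, George and Guan \cite{GG} proposed a flow for forms of every
intermediate degree. Our purpose is to correct their main theorem and simplify
its proof.

Let $(M^n,\omega)$ be a compact connected Hermitian manifold, let
$2\le p\le n-1$, and put
\[ N=\binom np,\qquad m=\binom{n-1}{p-1}=\frac{pN}{n}. \]
A real $(p,p)$ form $Z$ has eigenvalues $\Lambda(Z)\in\bfR^N$ with respect to
$\omega$ (see Section~\ref{PR}); their sum is denoted by $\tr Z$. Let
$X(z,\zeta)$ be a real $(p,p)$ form at $z$ and $\psi(z,\zeta)$ a real number,
both smooth in $(z,\zeta)\in T^*M$. Write $\psi[\phi]=\psi(z,d\phi)$ and
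\[ Z[\phi]=X(z,d\phi)+\ddbar\phi\wedge\omega^{p-1}. \]
The flow is
\begin{equation}\label{flow}
\phi_t=f(\Lambda(Z[\phi]))-\psi[\phi],\qquad
\phi(\cdot,0)=\phi_0\in C^\infty(M).
\end{equation}
One expects $\tilde\phi=\phi-\int_M\phi\,\omega^n/\int_M\omega^n$ to converge
to a solution of
\begin{equation}\label{ell}
f(\Lambda(Z[\varphi]))=\psi[\varphi]+b,\qquad b\in\bfR.
\end{equation}

As in \cite{CNS}, $f$ is a smooth symmetric function on an open symmetric
convex cone $\Gamma\subsetneq\bfR^N$ which has vertex $0$ and contains the
positive cone. A function $\phi$ is {\em admissible} if
$\Lambda(Z[\phi])\in\Gamma$ everywhere. Set $\one=(1,\dots,1)$ and
\[ J=\Big(\sup_{\partial\Gamma}f,\ \sup_\Gamma f\Big),\qquad
\sup_{\partial\Gamma}f:=\sup_{\Lambda_0\in\partial\Gamma}
\limsup_{\Lambda\to\Lambda_0}f(\Lambda). \]
The structure conditions are those of \cite{GG}:
\begin{equation}\label{struct}
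f_i:=\frac{\partial f}{\partial\Lambda_i}\ge0,\quad f\text{ is concave},\quad
\sum f_i\Lambda_i\ge-C_0\sum f_i\quad\text{in }\Gamma,
\end{equation}
\begin{equation}\label{rank}
\text{rank of }\cC_\sigma^+\ \ge\ \frac{N(n-p)}{n}+1=N-m+1
\quad\text{for some }\sigma\in J.
\end{equation}
The tangent cone at infinity $\cC^+_\sigma$ and its rank are recalled in
Section~\ref{PR}. (The range of $\sigma$ is misprinted in \cite[(1.19)]{GG}.
We read it as $J$, following \cite{GGQ}, and need only one level.) Let $H_0$
and $H_1$ be the minimum and maximum over $M$ of the initial speed
$f(\Lambda(Z[\phi_0]))-\psi[\phi_0]$.

We begin with the special case of the elementary symmetric function $\sigma_k$
on the G\aa rding cone $\Gamma_k$. It covers the flows preserving Aeppli
classes which motivate \cite{GG}.

\begin{theorem}\label{thm-k}
Let $X$ be affine in $\zeta$, $\psi\in C^\infty(M)$, $k\le pN/n$, and let
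$\phi_0$ be $\Gamma_k$-admissible. Suppose that either $f=\log\sigma_k$, or
$f=\sigma_k^{1/k}$ and $\min_M\psi+H_0>0$. Then \eqref{flow} has an admissible
solution for all time, and $\tilde\phi$ converges smoothly to an admissible
solution of \eqref{ell}.
\end{theorem}

The condition involving $H_0$ is absent from \cite[Theorem 1.2]{GG}. Without
it the assertion fails already for $k=1$, where the flow is a linear heat
equation (Example~\ref{ex1}). So the main theorem \cite[Theorem 1.3]{GG}
cannot be proved exactly as printed.

For the general case we assume that for each $\epsilon>0$ there is
$C_\epsilon>0$ such that, on $T^*M$,
\begin{align}
|X(z,\zeta)|&\le\epsilon|\zeta|^2+C_\epsilon,\label{growth}\\
\psi(z,\zeta)+H_0&>\sup_{\partial\Gamma}f,\label{lower}\\
\psi(z,\zeta)+H_1&<f\big((\epsilon|\zeta|^2+C_\epsilon)\one\big).\label{upper}
\end{align}

\begin{theorem}\label{thm-main}
Let $\phi_0$ be admissible and assume \eqref{struct}--\eqref{upper}.
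\begin{enumerate}
\item[(a)] Problem \eqref{flow} has a unique admissible solution
$\phi\in C^\infty(M\times[0,\infty))$.
\item[(b)] Suppose in addition that
\begin{equation}\label{linear}
\tr X(z,\zeta)\le C(1+|\zeta|),
\end{equation}
or that \eqref{ell} has a smooth admissible solution for some $b$. Then, as
$t\to\infty$, $\tilde\phi$ converges in $C^\infty(M)$, at an exponential rate,
to an admissible solution of \eqref{ell}.
\end{enumerate}
\end{theorem}

The second alternative in (b) is of course also necessary for the conclusion.

\begin{remark}
Condition \eqref{growth} follows by integrating the bound on $D_\zeta X$ in
\cite[(1.15)]{GG}. We need none of the bounds \cite[(1.15), (1.16)]{GG} on
derivatives of $X$ and $\psi$. There are three corrections, and
Section~\ref{E} shows that no two of them suffice.

(i) Condition \eqref{lower} replaces $\inf\psi>\sup_{\partial\Gamma}f$. It
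follows from that inequality if $H_0\ge0$, and is vacuous if
$\sup_{\partial\Gamma}f=-\infty$.

(ii) Condition \eqref{upper} replaces $\sup\psi[\phi_0]<\sup_\Gamma f$. It
holds if $\sup\psi+H_1<\sup_\Gamma f$. When $\sup_\Gamma f=\infty$, it follows
from the bound $\psi\le o(1)f(|\zeta|^2\one)+C$ for large $|\zeta|$, which is
stated as \cite[(4.7)]{GG} in preparation for the gradient estimate there.
Indeed, by concavity,
$f((\epsilon s+(1-\epsilon)R)\one)\ge\epsilon f(s\one)+(1-\epsilon)f(R\one)$,
and $R$ may be taken large.

(iii) Convergence requires a further hypothesis, as in (b).
\end{remark}

\begin{remark}
Conditions \eqref{lower} and \eqref{upper} serve only to control the values of
$f$ along the flow. With no assumption on $\psi$, the same proof gives (a) and
(b) whenever these values stay in a compact subset of $J$ for as long as the
solution exists.
\end{remark}

The argument in \cite{GG}, the only earlier one known to us, has four parts.
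Ellipticity comes from a multi-index computation and the theory of
$\cC^+_\sigma$ in \cite{Guan,GN,GGQ}. The second order estimate uses the test
function of \cite{TW} in coordinates adapted to the torsion. The gradient
estimate differentiates the equation, and convergence rests on a Li-Yau
inequality. We replace all four parts, and use no result of
\cite{GG,GGQ,Guan,GN}.

Our starting point is that \eqref{rank} forces
\begin{equation}\label{e}
\bfe:=(\underbrace{1,\dots,1}_{m},0,\dots,0)\in\Gamma.
\end{equation}
Up to a factor, $\bfe$ is the spectrum of $\beta\wedge\omega^{p-1}$ for a
$(1,1)$ form $\beta\ge0$ of rank one, and this gives ellipticity at once. The
real Hessian is then bounded by a quadratic test function, with no need to
keep track of torsion. The gradient and oscillation are bounded at each fixed
time by an inequality in which $f$ does not appear. Convergence follows from
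the strong maximum principle. Condition \eqref{rank} is used only through
\eqref{e}. Since $\sigma_j(\bfe)=\binom mj>0$ for $j\le m$, the proof also
gives Theorem~\ref{thm-k}.

The individual techniques are not new. That partial uniform ellipticity can be
read from the cone $\Gamma$ is due to Yuan \cite{Yuan}, and
Lemma~\ref{lem-mono} is a variant of a lemma of his. The function $\rho$ below
is the canonical operator of Harvey-Lawson \cite{HL}. Section~\ref{S} is a
form of Bernstein's method for concave uniformly elliptic equations; compare
\cite[Chapter 9]{CC} and \cite[Chapter 17]{GT}. Lemma~\ref{lem-IL} is proved by
the method of Ishii-Lions \cite{IL}, and Lemma~\ref{lem-osc} by that of
B\l ocki \cite{Blocki} and Sz\'ekelyhidi \cite{Sz}. For the passage from
oscillation and Lipschitz bounds to large time behavior, see Barles-Souganidis
\cite{BS} and Ley-Nguyen \cite{LN}. Besides short time existence, maximum
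principles and Schauder theory, we quote two standard estimates: the
Evans-Krylov theorem, which the argument of \cite{GG} also requires, and the
weak Harnack inequality. Both are stated where they are used.

Section~\ref{PR} treats ellipticity, and Section~\ref{S} the second and higher
order estimates. We prove Theorem~\ref{thm-main}(a) in Section~\ref{G} and
Theorem~\ref{thm-main}(b) in Section~\ref{H}. Section~\ref{E} contains the
counterexamples and is not needed for the proof.

\section{The equation in unitary frames and ellipticity}
\label{PR}

In a local unitary coframe $\theta_1,\dots,\theta_n$, write a real $(p,p)$ form
as
\[ Z=p!\,(\sqrt{-1})^{p^2}\sum Z_{K\bar L}\,\theta_K\wedge\bar\theta_L, \]
summed over increasing multi-indices of length $p$. We identify $Z$ with the
Hermitian $N\times N$ matrix $(Z_{K\bar L})$. Then $\Lambda(Z)$ is its
spectrum, $\omega^p$ is the identity $I$, and $|Z|$ denotes the operator norm.

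Let $\cA=\{Z:\Lambda(Z)\in\Gamma\}$ and $F(Z)=f(\Lambda(Z))$. We recall from
\cite{CNS} that $\cA$ is an open convex cone containing the positive definite
matrices, and that on $\cA$ the trace is positive and $F$ is smooth, concave
and nondecreasing. Its differential satisfies
\[ \cF:=F'(Z)I=\sum f_i,\qquad F'(Z)Z=\sum f_i\Lambda_i,\qquad
|F'(Z)B|\le\cF|B|. \]

For $\sigma\in J$ let $\Gamma^\sigma=\{f>\sigma\}$; its closure lies in
$\Gamma$. Following \cite{Guan,GN}, $\cC_\sigma^+$ is the set of
$\mu\in\bfR^N$ for which
\[ S_\mu^\sigma=\{\lambda\in\partial\Gamma^\sigma:
Df(\lambda)\cdot(\mu-\lambda)\le0\} \]
is compact. Its {\em rank} is the least number of nonzero components of the
unit normal $\nu$ of a supporting plane. Here a supporting plane is a plane
$\{\nu\cdot\mu=d\}$ with $d=\inf_{\cC^+_\sigma}\nu\cdot\mu>-\infty$. For a
convex cone, as $\cC^+_\sigma$ is taken to be in \cite{GG,GN}, this is the
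usual notion.

\begin{lemma}\label{lem-e}
Conditions \eqref{struct} and \eqref{rank} imply $\bfe\in\Gamma$.
\end{lemma}

\begin{proof}
Otherwise $\bfe\in\partial\Gamma$, and there is a unit vector $\nu$ with
$\nu\cdot\bfe=0$ and $\nu\cdot\lambda>0$ on $\Gamma$. All $\nu_i$ are
nonnegative, so at most $N-m$ are nonzero. Let
$d=\inf_{\Gamma^\sigma}\nu\cdot\lambda\ge0$.

Suppose $\nu\cdot\mu<d$. For each $t>0$ the point $\mu+t\bfe+s\one$ lies
outside $\overline{\Gamma^\sigma}$ when $s=0$, and in $\Gamma^\sigma$ when $s$
is large. So it lies on $\partial\Gamma^\sigma$ for some $s>0$, and then it
belongs to $S^\sigma_\mu$ because $f_i\ge0$. Thus $S_\mu^\sigma$ is unbounded
and $\mu\notin\cC_\sigma^+$. On the other hand
$\Gamma^\sigma\subset\cC^+_\sigma$, since by concavity $S^\sigma_\mu$ is empty
for $\mu\in\Gamma^\sigma$. Hence $\{\nu\cdot\mu=d\}$ supports $\cC^+_\sigma$,
contrary to \eqref{rank}.
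\end{proof}

Write $B\preceq B'$ if $B'-B\in\overline{\cA}$, and put
$\hat\beta=\beta\wedge\omega^{p-1}$ for a real $(1,1)$ form $\beta$. If
$\beta=\sqrt{-1}\theta_1\wedge\bar\theta_1$, then $\hat\beta$ is diagonal, with
entry $1/p$ at the $m$ multi-indices containing $1$ and $0$ at the others. By
Lemma~\ref{lem-e} we may fix $\delta>0$ with $\bfe/p-\delta\one\in\Gamma$.
Diagonalizing a general $\beta\ge0$ and adding, we obtain
\begin{equation}\label{key}
\delta(\tr_\omega\beta)I\preceq\hat\beta\preceq(\tr_\omega\beta)I
\qquad\text{for all }\beta\ge0.
\end{equation}
Also $\tr\hat\beta=\frac Nn\tr_\omega\beta$ for every $\beta$. So admissible
functions satisfy
\begin{equation}\label{trace}
\Delta\phi:=\tr_\omega\ddbar\phi>-\frac nN\tr X(z,d\phi).
\end{equation}

We apply \eqref{key} to two functions which are monotone for $\preceq$. The
first is $F'(Z)$.

\begin{lemma}\label{lem-mono}
If $Z\in\cA$ and $B\succeq0$, then $F'(Z)B\ge0$. Consequently
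\begin{equation}\label{ue}
\delta\cF\tr_\omega\beta\le F'(Z)\hat\beta\le\cF\tr_\omega\beta
\qquad\text{for all }\beta\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $B\in\cA$. Then $Y_s=sB-C_0I\in\cA$ for all $s\ge s_0$, for some
$s_0>0$. By \eqref{struct}, $s\frac{d}{ds}F(Y_s)=F'(Y_s)(Y_s+C_0I)\ge0$. By
concavity,
\[ F'(Z)(Y_s-Z)\ge F(Y_s)-F(Z)\ge F(Y_{s_0})-F(Z). \]
Divide by $s$ and let $s\to\infty$.
\end{proof}

The second is defined on all Hermitian matrices by
\[ \rho(Z)=\max\{s\in\bfR: sI\preceq Z\}. \]
It lies between $-|Z|$ and $\tr Z/N$, is monotone for $\preceq$, is positively
homogeneous of degree one, and satisfies $\rho(Z+sI)=\rho(Z)+s$. Hence
$|\rho(Z)-\rho(Z')|\le|Z-Z'|$. By \eqref{key}, the operator
$P(\alpha):=\rho(\hat\alpha)$ on real $(1,1)$ forms is uniformly elliptic:
\begin{equation}\label{Pue}
\delta\tr_\omega\beta\le P(\alpha+\beta)-P(\alpha)\le\tr_\omega\beta
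\qquad\text{for all }\beta\ge0.
\end{equation}

\begin{lemma}\label{lem-tau}
If $Z\in\cA$, $\tau>0$ and $F(Z)<f(\tau\one)$, then $0\le\rho(Z)<\tau$ and
$\cF\ge(f(\tau\one)-F(Z))/\tau$.
\end{lemma}

\begin{proof}
Clearly $\rho(Z)\ge0$. Concavity and Lemma~\ref{lem-mono} give
\[ 0<f(\tau\one)-F(Z)\le F'(Z)(\tau I-Z)\le(\tau-\rho(Z))\cF. \qedhere \]
\end{proof}

Since $f(\tau\one)\to\sup_\Gamma f$ as $\tau\to\infty$, it follows that $\cF$
has a positive lower bound on $\{F\le a\}$ for each $a<\sup_\Gamma f$. In
particular \eqref{flow} is strictly parabolic wherever $F(Z)<\sup_\Gamma f$.

\section{Second order estimates}
\label{S}

Let $g$ be the Riemannian metric of $\omega$ and $\nabla$ its Levi-Civita
connection. In this section $\phi$ is a smooth admissible solution of
\eqref{flow} on $M\times[0,T)$, $T\le\infty$, and $Z=Z[\phi]$.

\begin{theorem}\label{thm-C2}
Suppose $|\nabla\phi|\le K_1$ and $F(Z)\le a_1<\sup_\Gamma f$. Then
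$|\nabla^2\phi|\le C$, where $C$ depends on $K_1$, $a_1$ and the data, but not
on $T$.
\end{theorem}

\begin{proof}
Let $S=\nabla^2\phi$. Tensor indices run from $1$ to $2n$, and tensor norms are
those given by $g$. In each of finitely many local unitary coframes,
\[ Z=\ell^{ij}(z)S_{ij}+Y(z,d\phi) \]
with smooth matrix valued $\ell^{ij}=\ell^{ji}$ and $Y$. Here
$\ell^{ij}\xi_i\xi_j=\hat\beta$ for $\beta=\sqrt{-1}\xi^{1,0}\wedge\xi^{0,1}$.
Put
\[ G^{ij}=\cF^{-1}F'(Z)\ell^{ij},\qquad
\cL=\cF^{-1}\partial_t-G^{ij}\nabla_i\nabla_j. \]
By \eqref{ue} and Lemma~\ref{lem-tau}, we have
$c|\xi|^2\le G^{ij}\xi_i\xi_j\le C|\xi|^2$ and $0<\cF^{-1}\le C$.

Differentiate \eqref{flow} once and twice and divide by $\cF$. Commuting
derivatives costs $O(1)$ in the first case and $O(1+|S|)$ in the second. Since
$|F'(Z)B|\le\cF|B|$, we get
\begin{align}
\cL\nabla_k\phi&=O(1+|S|),\label{d1}\\
\cL S_{kl}&=\cF^{-1}F''(Z)(\nabla_kZ,\nabla_lZ)+O(1+|S|^2+|\nabla S|).
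\label{d2}
\end{align}
From \eqref{d1},
\begin{equation}\label{L1}
\cL|\nabla\phi|^2
=2\langle\nabla\phi,\cL\nabla\phi\rangle
-2G^{ij}\langle\nabla_i\nabla\phi,\nabla_j\nabla\phi\rangle\le C-c|S|^2.
\end{equation}

Fix $T'<T$ and let $K=\max_{M\times[0,T']}|S|$. We may assume $K\ge1$. The
tensor $S+Kg$ is positive semidefinite, while the first term on the right of
\eqref{d2} is negative semidefinite by concavity. Therefore
\begin{equation}\label{L2}
\begin{aligned}
\cL|S+Kg|^2&=2\langle S+Kg,\cL S\rangle
-2G^{ij}\langle\nabla_iS,\nabla_jS\rangle\\
&\le CK(K^2+|\nabla S|)-c|\nabla S|^2\le CK^3.
\end{aligned}
\end{equation}
For a constant $A\ge1$ consider
\[ Q=|S+Kg|^2-2nK^2+AK|\nabla\phi|^2=|S|^2+2K\tr_gS+AK|\nabla\phi|^2. \]
At a maximum point of $Q$ on $M\times[0,T']$, either $t=0$ or, by \eqref{L1}
and \eqref{L2},
\[ 0\le\cL Q\le CK^3+AK(C-c|S|^2). \]
In both cases $|S|\le C(A^{-1/2}K+1)$ at that point. As $Q\le CK|S|+CAK$,
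\[ \max Q\le CA^{-1/2}K^2+CAK. \]
On the other hand $\tr_gS\ge-C$ by \eqref{trace}, because $\tr_gS$ is a
positive multiple of $\Delta\phi$ up to first order terms. Evaluating $Q$
where $|S|=K$ gives $\max Q\ge K^2-CK$. Thus $K^2\le CA^{-1/2}K^2+CAK$, with
$C$ independent of $A$, $K$ and $T'$. Taking $A=4C^2$ bounds $K$.
\end{proof}

We use the Evans-Krylov theorem \cite{Evans,Krylov} in its form with H\"older
coefficients \cite{Wang}. Let $u$ be a smooth solution of
\begin{equation}\label{bellman}
u_t=\inf_Y\big(a_Y^{ij}(x,t)D_{ij}u+h_Y(x,t)\big)
\end{equation}
in a parabolic cylinder. Suppose that, uniformly in $Y$, the matrices $a_Y$ are
uniformly elliptic and $a_Y$, $h_Y$ are bounded in a H\"older space. Then, for
some $\alpha\in(0,1)$, the $C^{2+\alpha,1+\alpha/2}$ norm of $u$ away from the
parabolic boundary is bounded in terms of these data and $\sup|u|$.

\begin{corollary}\label{cor}
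Suppose $|\nabla\phi|\le K_1$ and $F(Z)\in[a_0,a_1]\subset J$. Then $Z$ stays
in a compact subset of $\cA$, the equation is uniformly parabolic, and all
derivatives of $\phi$ of positive order are bounded on $M\times[0,T)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-C2}, $Z$ lies in
$\cK=\{Y\in\cA:|Y|\le C,\ a_0\le F(Y)\le a_1\}$. This set is compact since
$a_0>\sup_{\partial\Gamma}f$, and on it $\cF$ lies between positive constants.
By concavity,
\[ F(Z)=\min_{Y\in\cK}\{F(Y)+F'(Y)(Z-Y)\}. \]
So in local coordinates \eqref{flow} has the form \eqref{bellman}, and it is
uniformly parabolic by \eqref{ue}. As $\phi_t=F(Z)-\psi[\phi]$ and
$\nabla^2\phi$ are bounded, $d\phi$ is Lipschitz in space and, by
interpolation, $\frac12$-H\"older in time. Thus the coefficients are uniformly
H\"older. Apply the estimate above to $\phi$ minus a constant, on cylinders of
a fixed size. Then apply Schauder estimates to the differentiated equation.
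\end{proof}

\section{$C^1$ estimates and long time existence}
\label{G}

Assume from now on the hypotheses of Theorem~\ref{thm-main}. By \eqref{upper}
the equation is strictly parabolic at $\phi_0$. So there is a smooth admissible
solution on a maximal interval $[0,T)$.

If $\phi$ and $\phi'$ are admissible solutions of the parabolic equation, then
\begin{equation}\label{comp}
\max_M(\phi-\phi')\ \text{ is nonincreasing in }t.
\end{equation}
Indeed, at a spatial maximum $d\phi=d\phi'$ and $Z[\phi]\le Z[\phi']$, so
$\phi_t\le\phi'_t$. This gives uniqueness. Applied to $\phi$ and its time
translates, it also shows that $\max_M\phi_t$ is nonincreasing and
$\min_M\phi_t$ is nondecreasing. Hence
\begin{equation}\label{speed}
H_0\le\phi_t\le H_1,\qquad \psi[\phi]+H_0\le F(Z)\le\psi[\phi]+H_1.
\end{equation}
Now \eqref{upper} and Lemma~\ref{lem-tau} give
$0\le\rho(Z)\le\epsilon|\nabla\phi|^2+C_\epsilon$. Since $\rho$ is
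$1$-Lipschitz, \eqref{growth} yields
\begin{equation}\label{slice}
|P(\ddbar\phi)|\le2\epsilon|\nabla\phi|^2+2C_\epsilon
\qquad\text{for every }\epsilon>0.
\end{equation}
The remaining a priori bounds use only \eqref{slice} and \eqref{trace}, at a
fixed time.

Each point of $M$ is the center of a holomorphic coordinate ball
$\overline{B}_1\subset\bfR^{2n}$ with uniform bounds on the metric. There we
write $P(\ddbar u)=P(D^2u,x)$. For real symmetric matrices $S$ and $R\ge0$,
with the operator norm,
\begin{equation}\label{Ploc}
\begin{gathered}
c|R|\le P(S+R,x)-P(S,x)\le C|R|,\\
|P(S,x)-P(S,y)|\le C|x-y|\,|S|.
\end{gathered}
\end{equation}
The first line is \eqref{Pue}. The second holds because $\rho$ is Lipschitz and
the unitary coframe can be chosen smooth.

\begin{lemma}\label{lem-IL}
There is a constant $C_1$ such that for all $u\in C^2(M)$ and $0<r\le1$,
\[ \max_M|\nabla u|\le
C_1\Big(\frac1r\osc_Mu+r\max_M|P(\ddbar u)|\Big). \]
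\end{lemma}

\begin{proof}
The operator $P$ is homogeneous, and $P(S,rx)$ also satisfies \eqref{Ploc}. By
scaling, it suffices to bound $|Du(0)|$ when $\osc u\le1$ and
$|P(D^2u,x)|\le1$ on $\overline B_1$. Let $\kappa(s)=s-\frac13s^{3/2}$, so that
$\kappa(s)\ge s/2$ on $[0,2]$. We claim that for a large uniform $L\ge1$,
\[ u(x)-u(y)-L\kappa(|x-y|)-|x|^2-|y|^2\le0
\quad\text{on }\overline B_1\times\overline B_1. \]
Taking $y=0$ then gives $|Du(0)|\le L$.

Suppose there is a positive maximum at $(x,y)$. Then $x,y\in B_1$, and
$s=|x-y|$ satisfies $0<s<2/L$. Put $S_1=D^2u(x)-2I$ and $S_2=D^2u(y)+2I$. Let
$\Theta$ be the Hessian of $L\kappa(|\cdot|)$ at $x-y$. Then $\Theta\le(L/s)I$,
and $\Theta(v,v)=-\frac14Ls^{-1/2}$ for $v=(x-y)/s$. The second derivative test
reads
\[ S_1(\xi,\xi)-S_2(\eta,\eta)\le\Theta(\xi-\eta,\xi-\eta)
\qquad\text{for all }\xi,\eta. \]
Taking $\xi=\eta$ gives $R:=S_2-S_1\ge0$. Taking $\xi=-\eta=v$ gives
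$L\le s^{1/2}|R|$. Taking $\eta=0$ and then $\xi=0$ gives $S_1\le(L/s)I$ and
$S_2\ge-(L/s)I$, so $|S_1|\le L/s+|R|$. By \eqref{Ploc},
\[ \begin{aligned}
c|R|&\le P(S_2,y)-P(S_1,x)+Cs|S_1|\\
&\le C+CL+Cs|R|\le C(s^{1/2}+s)|R|.
\end{aligned} \]
Since $R\ne0$ and $s<2/L$, this is impossible for large $L$.
\end{proof}

\begin{theorem}\label{thm-C1}
If $\osc_M\phi(\cdot,t)\le D$, then $|\nabla\phi(\cdot,t)|\le C$, where $C$
depends on $D>0$ and the data but not on $t$.
\end{theorem}

\begin{proof}
Let $K=\max_M|\nabla\phi(\cdot,t)|$, and suppose $K\ge4C_1D$.
Lemma~\ref{lem-IL} with $r=4C_1D/K$ and \eqref{slice} give
\[ K\le\tfrac14K+8C_1^2D\epsilon K+2C_1C_\epsilon. \]
For $\epsilon=1/(32C_1^2D)$ we get $K\le4C_1C_\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Suppose that $\osc_M\phi$ is bounded on $[0,T)$. By Theorem~\ref{thm-C1},
$d\phi$ stays in a compact subset of $T^*M$. By \eqref{speed}, \eqref{lower}
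and \eqref{upper}, $F(Z)$ then stays in a compact subset of $J$. So
Corollary~\ref{cor} applies.

If $T<\infty$, the oscillation is indeed bounded, by \eqref{speed}. Then $\phi$
extends smoothly to $t=T$, where it is admissible and the equation is strictly
parabolic. Short time existence contradicts the maximality of $T$.
\end{proof}

\section{Oscillation bound and convergence of the solution}
\label{H}

\begin{lemma}\label{lem-osc}
Under either hypothesis of Theorem~\ref{thm-main}(b), $\osc_M\phi(\cdot,t)$ is
bounded independently of $t$.
\end{lemma}

\begin{proof}
If $\varphi$ solves \eqref{ell}, apply \eqref{comp} to $\phi$ and
$\varphi+bt$, in both orders.

Now assume \eqref{linear}, and fix $t$. By \eqref{trace}, the function
$u=\max_M\phi-\phi\ge0$ satisfies $\Delta u\le C(1+|\nabla u|)$. That is,
$\Delta u+V\cdot\nabla u\le C$ for a measurable vector field $V$ with
$|V|\le C$. For such $u$, the weak Harnack inequality
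\cite[Theorem 9.22]{GT} states that
\[ \Big(\int_{B_{1/2}}u^q\Big)^{1/q}\le C\Big(\inf_{B_{1/2}}u+1\Big) \]
in each coordinate ball, with uniform $q>0$ and $C$. Start from a ball in which
$u$ has a zero, and pass through a fixed finite cover by overlapping balls.
This gives
\begin{equation}\label{Lq}
\int_Mu^q\,\omega^n\le C.
\end{equation}

Center the coordinates at a minimum point of $\phi$. Put $w=\phi+|x|^2$ and
\[ E=\{x\in B_1:\ |Dw|<1,\ D^2w\ge0,\ w\le w(0)+1\}. \]
Since $w\ge w(0)+1$ on $\partial B_1$, for each $|\xi|<1$ the function
$w-\xi\cdot x$ attains its minimum over $\overline B_1$ at a point of $E$. So
$Dw(E)\supset B_1$. On $E$ we have $|D\phi|\le3$, and hence by \eqref{Ploc} and
\eqref{slice},
\[ c|D^2w|\le P(D^2w,x)\le P(D^2\phi,x)+C\le C. \]
Therefore $|B_1|\le\int_E\det D^2w\le C|E|$. As $u\ge\osc_M\phi-1$ on $E$, the
lemma follows from \eqref{Lq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
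By Lemma~\ref{lem-osc} and the proof of (a), Corollary~\ref{cor} applies with
$T=\infty$. Differentiating \eqref{flow} in $t$, we see that $\phi_t$ solves a
linear uniformly parabolic equation with no zeroth order term, whose
coefficients are bounded together with all their derivatives.

Let $\eta(t)=\osc_M\phi_t(\cdot,t)$, a nonincreasing function. We claim that
there is $\theta<1$ with $\eta(t+1)\le\theta\eta(t)$ for all $t$. If not,
choose $t_j$ with $\eta(t_j+1)>(1-1/j)\eta(t_j)$. The functions
\[ u_j(z,t)=\frac{\phi_t(z,t_j+t)-\min_M\phi_t(\cdot,t_j)}{\eta(t_j)},
\qquad t\ge0, \]
take values in $[0,1]$. By Schauder estimates a subsequence converges locally
smoothly for $t>0$, along with the coefficients, to a solution $u$ of an
equation of the same type. We have $0\le u\le1$, and $u(\cdot,1)$ takes both
values $0$ and $1$. This contradicts the strong maximum principle.

Thus $|\tilde\phi_t|\le\eta(t)\le Ce^{-ct}$, and $\tilde\phi$ converges
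uniformly and exponentially to a function $\varphi$. By Corollary~\ref{cor} and
interpolation, the same holds in every $C^k$ norm, and $\varphi$ is admissible.
The nested intervals $[\min_M\phi_t,\max_M\phi_t]$ shrink to a point $b$.
Letting $t\to\infty$ in \eqref{flow} gives \eqref{ell}.
\end{proof}

\section{Counterexamples}
\label{E}

Let $M=\mathbb{C}^n/(2\pi\mathbb{Z})^{2n}$, $n\ge3$, with real coordinates
$x_1,\dots,x_{2n}$ and Euclidean Laplacian $\Delta_0$. Take
$X=N^{-1}h(x,\zeta)\,\omega^p$, and scale the flat metric $\omega$ so that
\[ \sigma_1(\Lambda(Z[\phi]))=h(x,D\phi)+\Delta_0\phi. \]
Let $f$ be a strictly increasing concave function of $\sigma_1$ on $\Gamma_1$.
Then \eqref{struct} holds, and each $\cC^+_\sigma$ is a half space of rank $N$.
Unless stated otherwise, $\phi_0=0$.

Each example satisfies the hypotheses of \cite[Theorem 1.3]{GG} and violates
its conclusion. Each also satisfies two of the three conditions \eqref{lower},
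\eqref{upper} and \eqref{linear}. The growth conditions
\cite[(1.15), (1.16)]{GG} are understood for $|\zeta|\ge1$, since at $\zeta=0$
they would exclude every nonconstant $\psi\in C^\infty(M)$.

\begin{example}[Without \eqref{lower}]\label{ex1}
Let $f=\sigma_1$, $h=1$ and $\psi=3+2\cos x_1>0$. The flow is a linear heat
equation, with solution $\phi=-2t-2(1-e^{-t})\cos x_1$. So
\[ \sigma_1=1+2(1-e^{-t})\cos x_1, \]
and admissibility is lost at $t=\log2$. Equation \eqref{ell} has no admissible
solution either: integration forces $b=-2$, and $\psi-2$ changes sign.

Imposing the growth conditions for all $\zeta$ does not help. Take instead
$\psi=(1+\zeta_1^2)^{1/2}$ and $\phi_0=(1-\epsilon)u_0(x_1)$, where $1+u_0''$
is nonnegative and vanishes on an interval. Then $w=1+\phi''$ satisfies
\[ w_t=w''-\psi'(\phi')w'-\psi''(\phi')(w-1)^2. \]
For $\epsilon=0$, $w$ becomes negative at once inside that interval. By
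continuous dependence it also becomes negative for small $\epsilon>0$, although
$\phi_0$ is then admissible.
\end{example}

\begin{example}[Without \eqref{upper}, $f$ bounded above]
Let $f=-1/\sigma_1$, $h=1$ and $\psi=-1-Aq$, where $q=\sum_i(1-\cos x_i)$ and
$A>0$. Then $\sup\psi<0=\sup_\Gamma f$. An admissible solution of \eqref{ell}
would have $b<1$ and $1+\Delta_0\varphi=(1-b+Aq)^{-1}$. Integration gives
$A\int_Mdx\le\int_Mq^{-1}dx<\infty$, which fails for large $A$.
\end{example}

\begin{example}[Without \eqref{upper}, $f$ unbounded]
Let $f=\log\sigma_1$. Near $0$ put $r=|x|$ and
$u=r^{1/2}(1-\lambda x_1^2/r^2)$, with $\lambda=11/10$. This function is
homogeneous of degree $\frac12$, changes sign, and has no critical points.
Moreover
\[ r^{3/2}\Delta_0u
=n-\tfrac34-2\lambda+\lambda\big(3n+\tfrac34\big)x_1^2/r^2\ge\tfrac1{20}. \]
Extend $u$ and $r>0$ smoothly to $M\setminus\{0\}$, and choose a constant
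$h\ge1$ with $h+\Delta_0u\ge1$. Let $c=\inf r(1+|Du|^2)>0$. Take a smooth
$\chi\ge0$ which vanishes near $0$ and equals $1$ on $[c,\infty)$, and set
\[ \psi(x,\zeta)=\chi\big(r(1+|\zeta|^2)\big)\log(h+\Delta_0u). \]
Then $\psi\ge0$ is smooth on $T^*M$. On its support $r^{-1}\le C(1+|\zeta|^2)$,
and one finds $|D_\zeta\psi|\le C$ and
$|D_x\psi|\le C(1+|\zeta|^2)\log(2+|\zeta|)$. So \cite[(1.15), (1.16)]{GG}
hold.

By construction $u$ solves \eqref{ell} on $M\setminus\{0\}$ with $b=0$. Suppose
$(\varphi,b)$ were a smooth solution. The function $u-\varphi$ has neither a
maximum nor a minimum at $0$. Comparing the two equations at its extrema gives
$b=0$. By the strong maximum principle $u-\varphi$ is then constant, which is
absurd.
\end{example}

\begin{example}[Without \eqref{linear}]
Let $f=\sigma_1+\log\sigma_1$, $\psi=0$, and
\[ h=A+2+\big(A+\gamma(\zeta_1)\big)\cos x_1,\qquad\gamma(v)=(1+v^2)^{3/4}, \]
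where $A>0$ is so large that $\int_\bfR(A+\gamma(v))^{-1}dv<2$. By
Theorem~\ref{thm-main}(a) the flow exists for all time, and by uniqueness it
depends only on $x_1$ and $t$. If $\tilde\phi$ converged to a solution
$\varphi$ of \eqref{ell}, then $v=\varphi'$ would satisfy
\[ \frac{v'}{A+\gamma(v)}=\frac{c}{A+\gamma(v)}-\cos x_1 \]
for some constant $c$. Integrate over $[-\frac\pi2,\frac\pi2]$ if $c\le0$, and
over $[\frac\pi2,\frac{3\pi}2]$ if $c>0$. The integral of the right side has
absolute value at least $2$, and that of the left side has absolute value less
than $2$, a contradiction.
\end{example}

\end{document}
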